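\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=25mm, right=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mcl}{m_{\mathrm{clique}}}
\newcommand{\mco}{m_{\mathrm{cover}}}

\title{The second-order term for focal-free\\ uniform hypergraphs and codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

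\begin{document}
\maketitle

\begin{abstract}
\noindent Huang, Shangguan, Zhang and Zhao proved that the largest $r$-focal-free $k$-uniform hypergraph on $n$ vertices has $\binom nt/M-o(n^t)$ edges, where $t=\lceil\frac{(r-2)k}{r-1}\rceil$ and the constant $M$ comes from the Erd\H{o}s matching problem. We show that for $k\ge r-1$ and $r-1\nmid k+1$, the order of the error term depends on which family solves that problem. It is $\Theta(n^{t-1})$ if the clique family is extremal, and $\Omega(n^{t-1/2})$ otherwise. The latter bound is tight whenever the cover family is extremal. This determines the order in every case in which the Erd\H{o}s Matching Conjecture holds, and we obtain a power saving for all parameters without the conjecture. The same results hold for focal-free codes over large alphabets. Our constructions are algebraic and deterministic. For $r-1\mid k$ we also find the exact maximum size of a focal-free hypergraph for all large $n$ satisfying natural divisibility conditions.
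\end{abstract}

\section{Introduction}

In many degenerate Tur\'an problems, double counting gives an upper bound and a random packing argument matches it up to a factor $1+o(1)$. Such a proof says little about how far the true answer lies below the counting bound. Here we study this distance for focal-free hypergraphs and codes, which were introduced by Alon and Holzman~\cite{AH}.

We first fix the terminology. Put $[n]=\{1,\dots,n\}$ and write $\binom Xk$ for the family of $k$-subsets of $X$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

\begin{definition}
Distinct sets $A_0,A_1,\dots,A_{r-1}$ are \emph{$r$-focal} with focus $A_0$ if each element of $A_0$ is missing from at most one of $A_1,\dots,A_{r-1}$. A hypergraph is \emph{$r$-focal-free} if no $r$ of its edges are $r$-focal. We write $f_r(n,k)$ for the largest size of an $r$-focal-free hypergraph $\F\subseteq\binom{[n]}k$.
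\end{definition}

For $k<r-1$ every $k$-uniform hypergraph is $r$-focal-free, so we fix $r\ge3$ and $k\ge r-1$. Implied constants may depend on $r$ and $k$. Let
\[
s=\Big\lfloor\frac k{r-1}\Big\rfloor,\qquad t=k-s=\Big\lceil\frac{(r-2)k}{r-1}\Big\rceil,
\]
and define $\lambda\in[r-1]$ by
\begin{equation}\label{eq:lambda}
k=(r-1)(s+1)-\lambda=\lambda s+(r-1-\lambda)(s+1).
\end{equation}
Let $m=m(k,s,\lambda)$ be the largest size of a family in $\binom{[k]}s$ with no $\lambda$ pairwise disjoint members, and put $M=\binom kt-m$. Two such families are the \emph{clique family} $\binom{[\lambda s-1]}s$ and the \emph{cover family} of all $s$-sets meeting $[\lambda-1]$. Their sizes are
\begin{equation}\label{eq:sizes}
\begin{split}
\mcl&=\binom{\lambda s-1}s=(\lambda-1)\binom{\lambda s-1}{s-1},\\
\mco&=\binom ks-\binom{k-\lambda+1}s=\sum_{i=1}^{\lambda-1}\binom{k-i}{s-1}.
\end{split}
\end{equation}
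The Erd\H{o}s Matching Conjecture~\cite{Erdos} asserts that $m=\max\{\mcl,\mco\}$.

Sharpening a bound of Alon and Holzman, Huang, Shangguan, Zhang and Zhao~\cite{HSZZ} proved that $f_r(n,k)/\binom nt\to1/M$. More precisely, they showed that the \emph{deficit}
\[
\Delta_r(n,k)=\frac1M\binom nt-f_r(n,k)
\]
satisfies $0\le\Delta_r(n,k)=o(n^t)$ for large $n$. For $\lambda=1$ and large $n$, they also showed that the deficit is zero whenever there is an \emph{$(n,k,t)$-design}, that is, a family of $k$-subsets of $[n]$ covering each $t$-set exactly once. The case $\lambda=1$ is essentially the classical packing problem (see Remark~\ref{rem:one}). For the other $r-2$ residue classes of $k$ modulo $r-1$, we know of no sharper general estimate.

Our first main result treats these classes. It shows that the deficit has two different orders of magnitude, one of them with a half-integer exponent.

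\begin{theorem}\label{thm:main}
Fix $r\ge3$ and $k\ge r-1$ with $\lambda\ge2$, and let $n\to\infty$.
\begin{itemize}
\item[{\rm(i)}] If $m=\mcl$, then $\displaystyle f_r(n,k)=\frac1M\binom nt-\Theta(n^{t-1})$.
\item[{\rm(ii)}] If $m=\mco>\mcl$, then $\displaystyle f_r(n,k)=\frac1M\binom nt-\Theta(n^{t-1/2})$.
\item[{\rm(iii)}] If $m>\max\{\mcl,\mco\}$, then $\Delta_r(n,k)$ is $\Omega(n^{t-1/2})$ and $O(n^{t-1/b})$, where $b=\binom{k-1}t$.
\end{itemize}
\end{theorem}

In case (iii) we do not determine the order, but this case can occur only at a counterexample to the Erd\H{o}s Matching Conjecture. The conjecture is trivial for $s=1$, and it is known for $s=2,3$~\cite{EG,Frankl17} and for $k=\lambda s$~\cite{Kleitman}. Frankl~\cite{Frankl13} proved that $m=\mco$ for $k\ge(2\lambda-1)s-\lambda+1$, which by \eqref{eq:lambda} includes all $\lambda\le r/2$. Comparing the two expressions in \eqref{eq:sizes}, we obtain unconditionally
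\[
\Delta_r(n,k)=\Theta(n^{t-1/2})\qquad\text{whenever $s\ge2$ and $2\le\lambda\le r/2$.}
\]
For example,
\[
f_4(n,6)=\frac15\binom n4-\Theta(n^3),\qquad\text{whereas}\qquad f_4(n,7)=\frac1{15}\binom n5-\Theta(n^{9/2}).
\]
A recent preprint of Chi, Sun and Wang~\cite{CSW} proves the conjecture for every $s\ge3$, all $\lambda\ge\lambda_0(s)$ and all $k\ge\lambda s$. Together with Frankl's theorem, this leaves for each $s$ at most finitely many pairs $(r,k)$ in case (iii).

In one further residue class we obtain exact values. The case $r=3$ of the next statement is due to Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}.

\begin{proposition}\label{prop:exact}
Let $r\ge3$, $r-1\mid k$ and $n\ge\max\{k,\,t\binom{k-1}t+2t-1\}$. Then
\[
f_r(n,k)\le\binom{n-1}t\bigg/\binom{k-1}t,
\]
with equality if an $(n-1,k-1,t)$-design exists. In particular, equality holds for all large $n$ such that $\binom{k-1-i}{t-i}\mid\binom{n-1-i}{t-i}$ for $0\le i<t$.
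\end{proposition}

We turn to codes. We call their length $k$, so that $s,t,\lambda,m$ and $M$ keep their meaning.

\begin{definition}
Distinct words $\bm x^0,\dots,\bm x^{r-1}\in[q]^k$ are \emph{$r$-focal} with focus $\bm x^0$ if in each coordinate at most one of $\bm x^1,\dots,\bm x^{r-1}$ differs from $\bm x^0$. We write $f_r^q(k)$ for the largest size of a code in $[q]^k$ in which no $r$ words are $r$-focal.
\end{definition}

It was shown in~\cite{HSZZ} that $\Delta_r^q(k)=\frac1M\binom ktq^t-f_r^q(k)$ satisfies $0\le\Delta_r^q(k)=o(q^t)$ for large $q$. Our second main result is the counterpart of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:code}
Fix $r\ge3$ and $k\ge r-1$ with $\lambda\ge2$, and let $q\to\infty$.
\begin{itemize}
\item[{\rm(i)}] If $m=\mcl$, then $\Delta_r^q(k)=\Theta(q^{t-1})$.
\item[{\rm(ii)}] If $m=\mco>\mcl$, then $\Delta_r^q(k)=\Theta(q^{t-1/2})$.
\item[{\rm(iii)}] If $m>\max\{\mcl,\mco\}$, then $\Delta_r^q(k)$ is $\Omega(q^{t-1/2})$ and $O(q^{t-1/b})$, where $b=\binom{k-1}t$.
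\end{itemize}
\end{theorem}

Let us describe the proofs. The upper bounds in~\cite{HSZZ} count $t$-sets that lie in at most one edge. We keep this count and add the $t$-sets that lie in several edges. Unless the clique family is extremal, every extremal family for the matching problem contains a small configuration that forces $\Omega(n^{t-1/2})$ such shared sets.

For the lower bounds we start from a linear focal-free code whose symbols are vectors of length $b$. Reading its words as sets gives a hypergraph in which the subsets that ought to lie in only one edge lie in boundedly many. We remove this multiplicity by replacing each vertex with a bounded number of copies. The relative loss is $O(n^{-1/b})$, and we can take $b=1$ for the clique family and $b=2$ for the cover family. Apart from greedy colourings of graphs of bounded degree, the construction is algebraic, and for fixed $r,k$ it takes deterministic polynomial time. In this sense it also answers the request in~\cite[Section~4]{HSZZ} for explicit near-optimal constructions.

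\paragraph{Outline of the paper.}
Section~\ref{sec:upper} contains the upper bounds on $f_r(n,k)$ and the proof of Proposition~\ref{prop:exact}. Section~\ref{sec:lower} gives the construction and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:code} is proved in Section~\ref{sec:codes}. Section~\ref{sec:conclusion} lists the questions that we leave open.

\paragraph{Related work.}
The lower bounds in~\cite{HSZZ} rest on the induced packing theorem of Frankl and F\"uredi~\cite{FF} and a multipartite version of it (see~\cite{LMS}), both of which descend from R\"odl's nibble~\cite{Rodl}. Zhong, Huang and Zhang~\cite{ZHZ} extended the results of~\cite{HSZZ} to quantitative frameproof hypergraphs and codes, again with a $1+o(1)$ factor. In the focal-free case their exact results concern $\lambda=1$. F\"uredi, Keszegh and Manuel~\cite{FKM} recently used multipartite induced packings for a problem on $0$-$1$ matrices that corresponds to codes with $s=1$. Our construction also gives power-saving error terms in the results of~\cite{FF} and~\cite[Theorem~1]{FKM}; see Remarks~\ref{rem:induced} and~\ref{rem:stars}.

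The device that removes multiplicities is a form of \emph{block spreading}, which goes back to Wilson~\cite{Wilson} and was developed for higher strength by Blanchard~\cite{Blanchard} and by Moh\'acsy and Ray-Chaudhuri~\cite{MR}. We need a version in which the number of copies of a vertex is independent of the number of vertices, and which also controls sets of size greater than $t$. We prove it in full.

\section{Focal-free hypergraphs}\label{sec:hypergraphs}

As in~\cite{HSZZ}, a subset of an edge $A\in\F$ is an \emph{own subset} of $A$ if no other edge of $\F$ contains it, and is \emph{non-own} otherwise. We use the following form of~\cite[Observation~2.1]{HSZZ}.

\begin{observation}\label{obs:own}
A $k$-uniform hypergraph is $r$-focal-free if and only if no edge $A$ has pairwise disjoint subsets $D_1,\dots,D_{r-1}$ such that every $A\setminus D_i$ is non-own.
\end{observation}

\begin{proof}
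Given such subsets, choose edges $A_i\ne A$ containing $A\setminus D_i$. The sets $A\setminus A_i$ are nonempty and pairwise disjoint. Hence the $A_i$ are distinct and $A,A_1,\dots,A_{r-1}$ are $r$-focal. Conversely, given $r$-focal edges with focus $A$, take $D_i=A\setminus A_i$.
\end{proof}

\subsection{The upper bound of \texorpdfstring{$f_r(n,k)$}{f(n,k)}}\label{sec:upper}

Suppose first that $\lambda=r-1$, that is, $k=\lambda s$. A uniformly random partition of $[k]$ into $s$-sets contains on average $\lambda|\mG|/\binom ks$ members of a family $\mG\subseteq\binom{[k]}s$, and $\mcl=\frac{\lambda-1}\lambda\binom ks$. This well-known averaging argument shows that
\begin{equation}\label{eq:perfect}
m=\mcl,\qquad M=\binom{k-1}t,\qquad sm=tM\qquad\text{if }\lambda=r-1.
\end{equation}
It also shows that every such partition contains exactly $\lambda-1$ members of any extremal family.

For $\lambda\ge2$ and $v\ge k$ define
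\[
\theta(v)=\begin{cases}
tM/(v-t)&\text{if }\lambda=r-1,\\
1/v&\text{if }\lambda<r-1\text{ and }m=\mcl,\\
\sqrt2/(t\sqrt v)&\text{if }m>\mcl.
\end{cases}
\]
The aim of this subsection is the following bound.

\begin{theorem}\label{thm:upper}
If $\lambda\ge2$ and $n\ge\max\{k,\,tM+2t-1\}$, then
\[
f_r(n,k)\le\frac{\binom nt}{M+\theta(n)}.
\]
\end{theorem}

We begin with a property of extremal families for the matching problem. Its proof does not assume the Erd\H{o}s Matching Conjecture.

\begin{lemma}\label{lem:config}
Let $\lambda\ge2$ and $m>\mcl$. Suppose that $\mG\subseteq\binom{[k]}s$ has $m$ edges, no $\lambda$ of them pairwise disjoint. Then there are an $(s+1)$-set $Q\subseteq[k]$ and distinct $x,y,z\in Q$ with $Q-x\notin\mG$ and $Q-y,\,Q-z\in\mG$.
\end{lemma}

\begin{proof}
We have $s\ge2$, since $m=\mcl$ for $s=1$. Call a set \emph{complete} if all its $s$-subsets are edges. Suppose that the lemma fails, so that every $(s+1)$-set containing two edges is complete. For an $(s-1)$-set $R$, let $d(R)$ be the number of edges containing $R$, and put $K(R)=R\cup\{x\notin R:R+x\in\mG\}$.

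Let $R$ and $R'$ be $(s-1)$-subsets of the same edge $E$. For $y\notin E$, each of the conditions $y\in K(R)$ and $y\in K(R')$ is equivalent to $E+y$ being complete. Thus $K(R)=K(R')$. By exchanging one element at a time, we see that if $d(R)>0$, then $K(R')=K(R)$ for every $(s-1)$-subset $R'$ of $K(R)$. So the sets $K(R)$ with $d(R)>0$ are complete, and two distinct ones share at most $s-2$ elements, like the hyperplanes of a paving matroid.

Put $h=(\lambda-1)s$. Let $a=d(R_1)\ge1$ be the maximum of $d$, and let $K=K(R_1)$. As $K$ is complete, $a+s-1=|K|\le\lambda s-1$, so $a\le h$. We claim that
\begin{equation}\label{eq:second}
d(R)\le h-a\qquad\text{for all }R\not\subseteq K.
\end{equation}
Suppose that $a'=d(R)>h-a$ for such an $R$, and put $K'=K(R)\ne K$ and $j=\lceil a/s\rceil$. Then
\[
|K|\ge js,\qquad|K'|\ge\lceil a'/s\rceil s\ge(\lambda-j)s,\qquad|K\cup K'|\ge a+a'+s>\lambda s.
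\]
Choose $js$ elements of $K$, using as few elements of $K'$ as possible. This leaves $\min\{|K'|,|K\cup K'|-js\}\ge(\lambda-j)s$ elements of $K'$ unused. Hence $\mG$ has $\lambda$ pairwise disjoint edges, a contradiction. This proves \eqref{eq:second}.

We now use $sm=\sum_Rd(R)$. If $a\le h/2$, this sum is at most $\frac h2\binom k{s-1}$. If $h/2\le a\le h$, then \eqref{eq:second} gives
\[
sm\le(2a-h)\binom{|K|}{s-1}+(h-a)\binom k{s-1}\le(2a-h)\binom{\lambda s-1}{s-1}+(h-a)\binom k{s-1}.
\]
The last expression is linear in $a$. It equals $\frac h2\binom k{s-1}$ at $a=h/2$ and $s\,\mcl$ at $a=h$. Since $m>\mcl$, in both cases $m\le\frac{\lambda-1}2\binom k{s-1}$.

On the other hand, the union bound gives $\binom{k-i}{s-1}\ge\big(1-\frac{i(s-1)}k\big)\binom k{s-1}$. By \eqref{eq:sizes} and $k\ge\lambda s$,
\[
m\ge\mco\ge(\lambda-1)\Big(1-\frac{\lambda(s-1)}{2k}\Big)\binom k{s-1}>\frac{\lambda-1}2\binom k{s-1},
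\]
a contradiction.
\end{proof}

Now let $\F$ be an $r$-focal-free $k$-uniform hypergraph. Following~\cite{HSZZ}, let $\F_1$ consist of the edges that have an own $(t-1)$-subset, and let $\F_0=\F\setminus\F_1$. For $A\in\F_0$ put
\[
\mG_A=\Big\{S\in\binom As:A\setminus S\text{ is non-own}\Big\}.
\]
The complement in $A$ of every $(s+1)$-subset is non-own. So \eqref{eq:lambda} and Observation~\ref{obs:own} show that $\mG_A$ has no $\lambda$ pairwise disjoint members, and hence $A$ has at least $M$ own $t$-subsets. Let $\F_*$ be the set of $A\in\F_0$ with exactly $M$ own $t$-subsets, that is, with $|\mG_A|=m$. Let $\mN$ be the family of $t$-sets that lie in at least two edges of $\F$.

\begin{lemma}\label{lem:shared}
If $\lambda\ge2$ and the vertex set of $\F$ has size $v\ge k$, then $|\mN|\ge\theta(v)|\F_*|$.
\end{lemma}

\begin{proof}
We shall use the following fact.
\begin{itemize}
\item[$(*)$] Let $A\in\F_0$ and $R\in\binom A{s-1}$. If $\mG_A$ has $\lambda-2$ pairwise disjoint members avoiding $R$, then $A\setminus R$ is an own subset of $A$.
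\end{itemize}
Indeed, by \eqref{eq:lambda}, the set $R$ and these members leave exactly $(r-\lambda)(s+1)$ elements of $A$ uncovered. Splitting those into $(s+1)$-sets, we get a partition of $A$ into $r-1$ parts. Every part other than $R$ has a non-own complement, so $(*)$ follows from Observation~\ref{obs:own}.

\smallskip
\emph{Case 1: $\lambda=r-1$.} Let $A\in\F_*$ and $R\in\binom A{s-1}$. Partition $A$ into $s$-sets, one of which contains $R$. As noted after \eqref{eq:perfect}, exactly $\lambda-1$ of the parts lie in $\mG_A$, so $(*)$ applies. Thus all $(t+1)$-subsets of $A$ are own. There are $ms=tM$ pairs $(T,z)$ with $T\in\mN$, $z\notin T$ and $T+z\subseteq A$, and each of them determines $A$. Therefore $tM|\F_*|\le(v-t)|\mN|$.

\smallskip
\emph{Case 2: $\lambda<r-1$ and $m=\mcl$.} Each $A\in\F_*$ has both own and non-own $t$-subsets. Passing from one kind to the other by single exchanges, we find $T\in\mN$ and a vertex $z$ such that $T+z$ is a subset of $A$ containing an own $t$-subset of $A$. The pair $(T,z)$ determines $A$, so $|\F_*|\le v|\mN|$.

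\smallskip
\emph{Case 3: $m>\mcl$.} For each $A\in\F_*$ choose $Q,x,y,z$ by applying Lemma~\ref{lem:config} to $\mG_A$, and assign to $A$ the $(t-1)$-set $B=A\setminus Q$. Then $B+x$ is an own subset of $A$, while $B+y$ and $B+z$ belong to $\mN$. Since $\mG_A$ is extremal and $Q-x\notin\mG_A$, there are $\lambda-1$ pairwise disjoint members of $\mG_A$ avoiding $Q-x$. At least $\lambda-2$ of them avoid $Q$. By $(*)$ with $R=Q-y-z$, the set $B+y+z$ is also an own subset of $A$.

For a $(t-1)$-set $B$, let $a(B)$ be the number of edges to which $B$ is assigned, and let $d_{\mN}(B)$ be the number of members of $\mN$ containing $B$. Given $B$, such an edge is determined by $x$, and it is also determined by $\{y,z\}$. Hence
\[
a(B)\le v\qquad\text{and}\qquad a(B)\le\binom{d_{\mN}(B)}2.
\]
Taking the geometric mean gives $a(B)\le\sqrt{v/2}\;d_{\mN}(B)$. Summing over $B$ yields $|\F_*|\le\sqrt{v/2}\;t\,|\mN|$.
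\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\F\subseteq\binom{[n]}k$ be $r$-focal-free. Consider three classes of $t$-sets: those containing an own $(t-1)$-subset of some edge, the own $t$-subsets of edges in $\F_0$, and the members of $\mN$. A set in the first class lies in at most one edge, and in no edge of $\F_0$. So the classes are pairwise disjoint. Each $(t-1)$-set lies in $n-t+1$ sets of size $t$, and each $t$-set has $t$ subsets of size $t-1$, so the first class has at least $\frac{n-t+1}t|\F_1|$ members. Thus
\begin{equation}\label{eq:count}
\binom nt\ge\frac{n-t+1}t|\F_1|+(M+1)|\F_0\setminus\F_*|+M|\F_*|+|\mN|.
\end{equation}
The assumption on $n$ gives $\frac{n-t+1}t\ge M+1$ and $\theta(n)\le1$. By Lemma~\ref{lem:shared}, the right side of \eqref{eq:count} is at least $(M+\theta(n))|\F|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
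Here $\lambda=r-1$, so $M=\binom{k-1}t$ and $M+\theta(n)=Mn/(n-t)$. The upper bound follows from Theorem~\ref{thm:upper}.

Given an $(n-1,k-1,t)$-design, add the vertex $n$ to each of its $\binom{n-1}t/\binom{k-1}t$ members. For distinct edges $A,A'$ obtained in this way, $A\setminus A'$ is a subset of $A-n$ of size at least $s$. Since $|A-n|<(r-1)s$, no $r-1$ such differences are pairwise disjoint, so the hypergraph is $r$-focal-free. By Keevash's theorem~\cite{Keevash}, the design exists for all large $n$ satisfying the stated divisibility conditions. (For $s=1$ it consists of all $t$-subsets of $[n-1]$.)
\end{proof}

\begin{remark}\label{rem:one}
Let $\lambda=1$, so that $M=\binom kt$. Let $\binom nt/M-\Delta_0$ be the largest size of a packing, that is, of a family in $\binom{[n]}k$ covering each $t$-set at most once. Then $(1-O(1/n))\Delta_0\le\Delta_r(n,k)\le\Delta_0$. The second inequality holds because packings are $r$-focal-free~\cite{HSZZ}. For the first, take an optimal $\F$. Then $\F_0$ is a packing, so $E=\binom nt/M-|\F_0|\ge\Delta_0$. The count \eqref{eq:count}, which does not use $\lambda\ge2$, gives $|\F_1|\le tME/(n-t+1)$. Finally, $\Delta_r(n,k)=E-|\F_1|$.
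\end{remark}

\subsection{The lower bound of \texorpdfstring{$f_r(n,k)$}{f(n,k)}}\label{sec:lower}

Define
\begin{equation}\label{eq:width}
b_0=\begin{cases}
1&\text{if }m=\mcl,\\
2&\text{if }m=\mco>\mcl,\\
\binom{k-1}t&\text{otherwise.}
\end{cases}
\end{equation}
We prove the following bound, in which $\lambda=1$ is allowed.

\begin{theorem}\label{thm:lower}
For fixed $r\ge3$ and $k\ge r-1$,
\[
f_r(n,k)\ge\frac1M\binom nt-O(n^{t-1/b_0}).
\]
\end{theorem}

The construction starts from a linear object. In the next definition, and in the statements up to and including Proposition~\ref{prop:packing}, $s$ and $t$ may be any positive integers with $s+t=k$. The \emph{support} of a word $\bm x=(x_1,\dots,x_k)\in(\mathbb Q^b)^k$ is $\{i:x_i\ne0\}$. We write $\bm x_I=(x_i)_{i\in I}$, and $U_D$ denotes the space of words whose support is contained in $D$.

\begin{definition}[Templates]
A \emph{template of width $b$} is a subspace $C\subseteq(\mathbb Q^b)^k$ of dimension $tb$. A set $I\subseteq[k]$ is \emph{determining} if $\bm x\mapsto\bm x_I$ is injective on $C$, or equivalently if $C\cap U_{[k]\setminus I}=0$. The number of determining sets of size $t$ is denoted by $M(C)$.
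\end{definition}

The set $[k]$ is determining, and every determining set has at least $t$ elements. We shall obtain templates by extending smaller spaces.

\begin{lemma}\label{lem:extend}
Let $\mD$ be a family of nonempty subsets of $[k]$ that is closed under taking supersets and contains all $(s+1)$-sets but not all $s$-sets. Put $\mG=\mD\cap\binom{[k]}s$. Let $C_0\subseteq(\mathbb Q^b)^k$ be a subspace such that
\begin{itemize}
\item[{\rm(a)}] the support of every nonzero word belongs to $\mD$;
\item[{\rm(b)}] $C_0\cap U_S\ne0$ for every $S\in\mG$.
\end{itemize}
Then $C_0$ is contained in a template $C$ that satisfies {\rm(a)} and has $M(C)=\binom kt-|\mG|$.
\end{lemma}

\begin{proof}
A subspace satisfies (a) exactly when it meets $U_D$ trivially for every $D\notin\mD$. Let $C\supseteq C_0$ be such a subspace of maximum dimension. Some $s$-set is not in $\mD$, so $\dim C\le tb$. Suppose that $\dim C<tb$. Every $D\notin\mD$ has at most $s$ elements, so each of the finitely many spaces $C+U_D$ with $D\notin\mD$ is proper. Adjoining to $C$ a vector outside their union preserves (a), a contradiction. Hence $C$ is a template. By (a) and (b), a $t$-set is determining if and only if its complement is not in $\mG$.
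\end{proof}

We next set up block spreading. A \emph{block} on a set $V$ is an injection $\phi:[k]\to V$. A \emph{lift} of $\phi$ to $V\times W$ is a block of the form $i\mapsto(\phi(i),y_i)$. We work with finite lists of blocks, in which repeated entries count as different blocks.

Fix a family $\mI$ of subsets of $[k]$, each of size at least $t$. The \emph{load} $\ell_{\mB}(X)$ of a set $X\subseteq V$ in a list $\mB$ is the number of $\phi\in\mB$ such that $X=\phi(I)$ for some $I\in\mI$. The list is \emph{separated} if $\phi(I)\ne\phi'(J)$ for all $\phi,\phi'\in\mB$, all $I\in\mI$ and all $J\subseteq[k]$ with $J\notin\mI$. Any list of lifts of blocks from a separated list is again separated.

\begin{lemma}\label{lem:spread}
Let $p$ be a prime, $\Lambda$ a positive integer and $\delta\in\{0,1\}$. There is an integer $w=w(k,p,\Lambda)$ with the following property. Let $\mB$ be a list of blocks on any set $V$, with all loads at most $\Lambda$. Then one can replace each block by $w^t/p^\delta$ lifts to $V\times W$, where $|W|=w$, so that the new list $\mB'$ satisfies the following for every $X'\subseteq V\times W$ and its projection $X\subseteq V$:
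\begin{itemize}
\item[{\rm(i)}] $\ell_{\mB'}(X')\le\ell_{\mB}(X)$;
\item[{\rm(ii)}] $\ell_{\mB'}(X')\le\lceil\ell_{\mB}(X)/p\rceil$ if $\delta=1$ or $|X'|>t$.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose $d\ge2^k\Lambda$ and distinct elements $a_1,\dots,a_k$ of the field $\mathbb K=\mathbb F_{p^d}$ such that, for each fixed $i\in[k]$, the elements
\[
\beta_{i,I}=\prod_{j\in I-i}(a_i-a_j)^{-1}\qquad(i\in I\subseteq[k])
\]
are linearly independent over $\mathbb F_p$. To see that this is possible, multiply a nontrivial $\mathbb F_p$-linear combination $\sum_I\gamma_I\beta_{i,I}$ by $\prod_{j\ne i}(a_i-a_j)$. The result is $\sum_I\gamma_I\prod_{j\notin I}(a_i-a_j)$. This is a nonzero polynomial in $a_1,\dots,a_k$, because its terms are distinct monomials in the independent variables $a_i-a_j$, $j\ne i$. The product of all these polynomials with $\prod_{i<j}(a_i-a_j)$ is nonzero and has degree bounded in terms of $k$ and $p$. So for large $d$ it is nonzero at some point of $\mathbb K^k$. Put $W=\mathbb F_p^d$ and $w=p^d$.

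Say that two distinct sets \emph{conflict} if they are $\phi(I)$ and $\phi(I')$ for some $\phi\in\mB$ and $I,I'\in\mI$. A set conflicts with fewer than $2^k\Lambda$ others. Hence we can greedily give each set $X$ of positive load a colour $\chi(X)\in[d]$, so that conflicting sets have different colours. For each such $X$, also give the blocks $\phi$ counted by $\ell_{\mB}(X)$ labels $c(\phi,X)\in\mathbb F_p$, using each label at most $\lceil\ell_{\mB}(X)/p\rceil$ times.

Fix a nonzero $\mathbb F_p$-linear map $\tau:\mathbb K\to\mathbb F_p$. The functional $\xi\mapsto\tau(\beta\xi)$ is zero only for $\beta=0$. So, for fixed $i$, the functionals $\xi\mapsto\tau(\beta_{i,I}\xi)$ are linearly independent. For fixed $\phi\in\mB$, the colours $\chi(\phi(I))$ with $I\in\mI$ are distinct. By extending independent functionals to a basis, we therefore get an $\mathbb F_p$-affine bijection $\psi_{\phi,i}:\mathbb K\to W$ such that, whenever $i\in I\in\mI$,
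\begin{equation}\label{eq:psi}
\big(\psi_{\phi,i}(\xi)\big)_{\chi(\phi(I))}=\tau(\beta_{i,I}\xi)+
\begin{cases}c(\phi,\phi(I))&\text{if }i=\min I,\\0&\text{otherwise.}\end{cases}
\end{equation}

If $\delta=0$, let $\mathcal P$ be the set of polynomials in $\mathbb K[z]$ of degree less than $t$. If $\delta=1$, keep only those whose coefficient of $z^{t-1}$ lies in $\ker\tau$. In both cases $|\mathcal P|=w^t/p^\delta$. Replace $\phi$ by the lifts
\[
\phi_g(i)=\big(\phi(i),\,\psi_{\phi,i}(g(a_i))\big),\qquad g\in\mathcal P.
\]

Suppose that $\phi_g(I)=X'$ with $I\in\mI$. Then $\phi(I)=X$. Given $\phi$ and $X'$, we know $I$ and the values $g(a_i)$ for $i\in I$. These determine $g$, since $|I|\ge t$. This proves (i).

By Lagrange interpolation, $\sum_{i\in I}\beta_{i,I}\,g(a_i)$ is the coefficient of $z^{|I|-1}$ in $g$. If $\delta=1$ or $|I|>t$, this coefficient lies in $\ker\tau$. Summing \eqref{eq:psi} over $i\in I$ then gives
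\[
\sum_{(x,y)\in X'}y_{\chi(X)}=c(\phi,X).
\]
The left side depends only on $X'$. So all blocks $\phi$ that contribute to the load of $X'$ have the same label at $X$, which proves (ii).
\end{proof}

\begin{corollary}\label{cor:spread}
For all positive integers $\mu$ and $\Lambda$ there is $w=w(k,\mu,\Lambda)$ with the following property. Suppose that $[k]\in\mI$. Let $\mB$ be a separated list on $V$ in which all sets have load at most $\Lambda$ and all $t$-sets have load at most $\mu$. Then there are $|\mB|w^t/\mu$ lifts of blocks of $\mB$ to $V\times[w]$, with distinct images, such that in the hypergraph of these images $\phi(I)$ is an own subset of $\phi([k])$ for every chosen lift $\phi$ and every $I\in\mI$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $\delta=1$ once for each prime factor $p$ of $\mu$, counted with multiplicity. After this all $t$-sets have load at most $1$. Then apply it $\lceil\log_2\Lambda\rceil$ times with $p=2$ and $\delta=0$, after which all sets have load at most $1$. Let $w$ be the product of the sizes of the sets $W$ used. The final list is separated and has $|\mB|w^t/\mu$ blocks.

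Suppose that $\phi(I)\subseteq\phi'([k])$ for entries $\phi,\phi'$ of this list and some $I\in\mI$. Write $\phi(I)=\phi'(J)$. Separation gives $J\in\mI$, and then the bound on loads shows that $\phi$ and $\phi'$ are the same entry. The case $I=[k]$ shows that the images are distinct.
\end{proof}

We can now turn a template into a hypergraph.

\begin{proposition}\label{prop:packing}
Let $C$ be a fixed template of width $b$ with $M(C)\ge1$. There are at least $\binom nt/M(C)-O(n^{t-1/b})$ blocks on $[n]$, with distinct images, such that $\phi(I)$ is an own subset of $\phi([k])$ for each of these blocks $\phi$ and each determining set $I$.
\end{proposition}

\begin{proof}
Let $\mI$ be the family of determining sets. Choose an integer matrix $G$ whose $tb$ rows form a basis of $C$, and let $G_I$ consist of the $b|I|$ columns belonging to the positions in $I$. Let $P$ be the product of the absolute values of all nonzero minors of $G$. Take an integer $N>k$ with $N\equiv1\pmod P$. For $u\in\mathbb Z_N^{tb}$ put $\bm x(u)=uG\in(\mathbb Z_N^b)^k$. This map has two properties.
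\begin{itemize}
\item[(P1)] If $I\in\mI$, then $u\mapsto\bm x(u)_I$ is injective. Indeed, $G_I$ has a nonzero minor of order $tb$, and this minor is a unit modulo $N$.
\item[(P2)] If $J\notin\mI$, then $\bm x(u)_J$ takes at most $N^{tb-1}$ values. Indeed, $u_0G_J=0$ for some integer vector $u_0$ whose entries have greatest common divisor $1$, and $u_0$ has order $N$ in $\mathbb Z_N^{tb}$.
\end{itemize}

Let $V=\mathbb Z_N^b$, and define $\phi_u:[k]\to V$ by
\[
\phi_u(i)=x(u)_i+(i,0,\dots,0).
\]
If $i\ne j$ and $\phi_u(i)=\phi_u(j)$, then comparing first coordinates gives $\alpha(u)=j-i$ in $\mathbb Z_N$, where $\alpha$ is an integer linear form depending only on $G,i,j$. If $\alpha=0$, there is no solution, as $N>k$. If $\alpha$ has a nonzero coefficient $a$, there are at most $|a|N^{tb-1}$ solutions. So all but $O(N^{tb-1})$ of the maps $\phi_u$ are blocks. Discard the others.

By (P1), a block with $\phi_u(I)=X$ and $I\in\mI$ is determined by $I$ and the bijection $I\to X$ that it induces. Hence all loads are at most $k!$, and $t$-sets have load at most $\mu=t!\,M(C)$. By (P2), at most $2^kN^{tb-1}$ sets have the form $\phi_u(J)$ with $J\notin\mI$. Discard every block that contributes to the load of one of these sets. This removes at most $k!\,2^kN^{tb-1}$ blocks and leaves a separated list.

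Corollary~\ref{cor:spread} now gives
\[
\big(N^{tb}-O(N^{tb-1})\big)\frac{w^t}{t!\,M(C)}
\]
blocks with the required property on $wN^b$ vertices, where $w$ does not depend on $N$. Choose $N\equiv1\pmod P$ as large as possible subject to $wN^b\le n$. Then $N=(n/w)^{1/b}-O(1)$, so the number of blocks is $(1-O(n^{-1/b}))\,n^t/(t!\,M(C))$.
\end{proof}

We return to the parameters in \eqref{eq:lambda} and construct the templates. The weighted family $\mD$ in the last case below is familiar from the Erd\H{o}s--Kleitman matching problem; see~\cite{AF,FK}.

\begin{lemma}\label{lem:templates}
There is a template $C$ of width $b_0$ with $M(C)=M$ in which no $r-1$ nonzero words have pairwise disjoint supports.
\end{lemma}

\begin{proof}
It suffices to find $\mD$ and $C_0$ as in Lemma~\ref{lem:extend}, with $b=b_0$ and $|\mG|=m$, such that $\mD$ has no $r-1$ pairwise disjoint members. Note that $m<\binom ks$, since $k\ge\lambda s$.

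\smallskip
\emph{An arbitrary extremal family.} Let $\mG\subseteq\binom{[k]}s$ have $m$ members, no $\lambda$ of them pairwise disjoint. Let $\mD$ consist of $\mG$ and all sets of size greater than $s$. Any $r-1$ pairwise disjoint members of $\mD$ would have total size at least $(r-1)(s+1)-(\lambda-1)=k+1$, which is impossible.

Take $b=\binom{k-1}{s-1}=\binom{k-1}t$, and index the $b$ coordinates in position $i$ by the $s$-sets containing $i$. For $S\in\mG$, let $\bm x^S$ have entry $1$ in coordinate $S$ of each position $i\in S$, and $0$ elsewhere. Let $C_0$ be the span of these words. Then (b) holds. Different words $\bm x^S$ use disjoint sets of coordinates, so the support of a nonzero word of $C_0$ is a nonempty union of members of $\mG$. This gives (a).

\smallskip
\emph{The case $m=\mcl$.} Let $\mG=\binom{[\lambda s-1]}s$ and define $\mD$ as above. Take $b=1$ and
\[
C_0=\big\{(g(1),\dots,g(\lambda s-1),0,\dots,0):g\in\mathbb Q[z],\ \deg g<(\lambda-1)s\big\},
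\]
which is the zero space if $\lambda=1$. A nonzero $g$ has at most $(\lambda-1)s-1$ roots, so it is nonzero at $s$ or more points of $[\lambda s-1]$. This gives (a). For (b), use $g=\prod_{j\in[\lambda s-1]\setminus S}(z-j)$.

\smallskip
\emph{The case $m=\mco$.} Put $\omega(D)=|D|+|D\cap[\lambda-1]|$ and $\mD=\{D\subseteq[k]:\omega(D)\ge s+1\}$. The $s$-sets in $\mD$ form the cover family. Since $\omega([k])=k+\lambda-1<(r-1)(s+1)$, no $r-1$ members of $\mD$ are pairwise disjoint. Take $b=2$, and let $C_0$ consist of the words
\[
x_i=\begin{cases}(g(i),g(-i))&\text{if }i\le\lambda-1,\\(g(i),0)&\text{if }i\ge\lambda,\end{cases}
\qquad g\in\mathbb Q[z],\quad\deg g\le t+\lambda-2.
\]
There are $k+\lambda-1$ distinct evaluation points, and $\omega(D)$ of them belong to the positions in $D$. A nonzero $g$ is nonzero at no fewer than $(k+\lambda-1)-(t+\lambda-2)=s+1$ of these points, which gives (a). If $S\in\mG$, then at most $t+\lambda-2$ points belong to positions outside $S$, and some nonzero $g$ of the allowed degree vanishes on all of them. This gives (b).
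\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:packing} to the template $C$ from Lemma~\ref{lem:templates}, and let $\F$ be the hypergraph formed by the images of the blocks. It has the required size. Let $A=\phi([k])\in\F$ and $D\subseteq[k]$. If $A\setminus\phi(D)$ is non-own, then $[k]\setminus D$ is not determining, so $D$ contains the support of a nonzero word of $C$. Hence no $r-1$ such sets $D$ are pairwise disjoint, and $\F$ is $r$-focal-free by Observation~\ref{obs:own}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\[
\frac{\theta(n)}{M(M+1)}\binom nt\le\Delta_r(n,k)\le O(n^{t-1/b_0}).
\]
Here $\theta(n)=\Theta(n^{-1})$ if $m=\mcl$, and $\theta(n)=\Theta(n^{-1/2})$ otherwise. All three assertions now follow from \eqref{eq:width}.
\end{proof}

\begin{remark}\label{rem:induced}
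Let $1\le t<k$ and let $\mathcal H\subseteq\binom{[k]}t$ be nonempty. Let $\mG$ consist of the complements of the $t$-sets not in $\mathcal H$. The first space $C_0$ in the proof of Lemma~\ref{lem:templates} satisfies {\rm(a)} and {\rm(b)} for this $\mG$ too. It extends to a template whose determining sets are the edges of $\mathcal H$ and all sets of size greater than $t$. Proposition~\ref{prop:packing} then gives an induced $\mathcal H$-packing in the sense of Frankl and F\"uredi~\cite{FF} with $\binom nt/|\mathcal H|-O(n^{t-1/b})$ members, where $b=\binom{k-1}t$.
\end{remark}

\section{Focal-free codes}\label{sec:codes}

Identify a word $\bm x\in[q]^k$ with the set $\{(i,x_i):i\in[k]\}$. A code then becomes a $k$-partite $k$-uniform hypergraph on the $kq$ vertices of $[k]\times[q]$, and $r$ words are $r$-focal exactly when the corresponding sets are. So the lemmas of Section~\ref{sec:hypergraphs} apply to codes.

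\subsection{The upper bound of \texorpdfstring{$f_r^q(k)$}{f(q,k)}}

\begin{theorem}\label{thm:code-upper}
If $\lambda\ge2$ and $q\ge t(M+1)$, then
\[
f_r^q(k)\le\frac{\binom ktq^t}{M+\theta(kq)}.
\]
\end{theorem}

\begin{proof}
Let $\F$ be the hypergraph of an $r$-focal-free code. We repeat the count leading to \eqref{eq:count}, using only the $\binom ktq^t$ sets of size $t$ that meet each part $\{i\}\times[q]$ at most once. Every $t$-subset of an edge is of this kind, and every $(t-1)$-subset of an edge lies in $(s+1)q$ such sets. Hence
\[
\binom ktq^t\ge\frac{(s+1)q}t|\F_1|+(M+1)|\F_0\setminus\F_*|+M|\F_*|+|\mN|.
\]
The assumption on $q$ gives $(s+1)q/t\ge M+1$ and $\theta(kq)\le1$. By Lemma~\ref{lem:shared} with $v=kq$, the right side is at least $(M+\theta(kq))|\F|$.
\end{proof}

\subsection{The lower bound of \texorpdfstring{$f_r^q(k)$}{f(q,k)}}

\begin{theorem}\label{thm:code-lower}
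For fixed $r\ge3$ and $k\ge r-1$,
\[
f_r^q(k)\ge\frac1M\binom ktq^t-O(q^{t-1/b_0}).
\]
\end{theorem}

\begin{proof}
Let $C$ be a template of width $b$ with $M(C)\ge1$, and define $\mI$, $P$, $N$ and $\bm x(u)$ as in the proof of Proposition~\ref{prop:packing}. For each $u\in\mathbb Z_N^{tb}$ and each permutation $\sigma$ of $[k]$, take the block
\[
\phi_{u,\sigma}(i)=(\sigma(i),x(u)_i)
\]
on $V=[k]\times\mathbb Z_N^b$. This gives a list of $k!\,N^{tb}$ blocks.

Suppose that $\phi_{u,\sigma}(I)=X$ with $I\in\mI$. Then $\sigma(I)$ is the set of first coordinates of the elements of $X$. So $X$ and $\sigma$ determine $I$, and by (P1) they also determine $u$. Thus all loads are at most $k!$. If $|X|=t$, there are $M(C)$ choices for $I$ and at most $t!\,s!$ choices of $\sigma$ for each, so the load of $X$ is at most $\mu=t!\,s!\,M(C)$. By (P2), only $O(N^{tb-1})$ sets have the form $\phi_{u,\sigma}(J)$ with $J\notin\mI$. Discarding the $O(N^{tb-1})$ blocks that contribute to their loads leaves a separated list.

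Apply Corollary~\ref{cor:spread}. The image of each lift meets each set $\{i\}\times\mathbb Z_N^b\times[w]$ exactly once. Hence the images form a code of length $k$ over an alphabet of size $wN^b$, and the number of words is
\[
\big(k!\,N^{tb}-O(N^{tb-1})\big)\frac{w^t}{t!\,s!\,M(C)}=\big(1-O(1/N)\big)\frac{\binom kt}{M(C)}(wN^b)^t.
\]
Choose $N\equiv1\pmod P$ as large as possible subject to $wN^b\le q$. The code then has $\binom ktq^t/M(C)-O(q^{t-1/b})$ words. If $C$ is the template from Lemma~\ref{lem:templates}, the argument in the proof of Theorem~\ref{thm:lower} shows that the code is $r$-focal-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
For large $q$, Theorems~\ref{thm:code-upper} and~\ref{thm:code-lower} give
\[
\frac{\theta(kq)}{M(M+1)}\binom ktq^t\le\Delta_r^q(k)\le O(q^{t-1/b_0}).
\]
The result follows from the definitions of $\theta$ and $b_0$.
\end{proof}

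\begin{remark}\label{rem:stars}
Fix $k\ge2$ and $1\le j\le k$. Consider subsets of $[q]^k$ in which every point is alone on at least $j$ of the $k$ axis-parallel lines through it. F\"uredi, Keszegh and Manuel~\cite[Theorem~1]{FKM} showed that the largest such set has size $\frac kjq^{k-1}-o(q^{k-1})$. The template of Remark~\ref{rem:induced} with $t=k-1$ and $|\mathcal H|=j$ has width $1$. Using it in the proof of Theorem~\ref{thm:code-lower} improves the error term to $O(q^{k-2})$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The leading terms of $f_r(n,k)$ and $f_r^q(k)$ depend only on the value of $m(k,s,\lambda)$. We have seen that the second-order terms also depend on the shape of the families that attain this value. We leave the following questions open.

\begin{itemize}
\item Can one prove $\Delta_r(n,k)=O(n^{t-1/2})$ for all $r$ and $k$ without settling the Erd\H{o}s Matching Conjecture? It would be enough to prove Lemma~\ref{lem:templates} with width $2$ in all cases.

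\item In case (ii) of Theorem~\ref{thm:main}, does $\Delta_r(n,k)/n^{t-1/2}$ converge, and to what limit? Our upper and lower constants are far apart, already for $(r,k)=(4,7)$.

\item For $r-1\mid k$, adding a common vertex to the members of a packing is optimal when the packing is a design and $n$ is as in Proposition~\ref{prop:exact}. Is this construction, applied to a largest packing, optimal for every large $n$?
\end{itemize}

\end{document}
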